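\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pJL}{p_{JL}}

\begin{document}
\title[The B.-N. problem above the Joseph-Lundgren exponent]{Uniqueness and multiplicity for the supercritical Brezis-Nirenberg problem above the Joseph-Lundgren exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the positive solution of $-\Delta U=\lambda U+U^p$ in the unit ball of $\R^N$, with Dirichlet boundary condition, is unique when $p$ is at least the Joseph-Lundgren exponent $\pJL=1+(4+o(1))/N$. We prove that it is unique if also $p\geq3$, but that uniqueness fails in general. In high dimensions the true threshold is $1+(9/2+o(1))/N$, and at $p=\pJL$ the number of solutions can be of order at least $\sqrt N$.
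\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the supercritical Brezis-Nirenberg problem
\begin{equation}\label{PB}
\begin{cases}
-\Delta U=\lambda U+U^p & \hbox{in}\ B_1,\\
U>0 & \hbox{in}\ B_1,\\
U=0 & \hbox{on}\ \partial B_1,
\end{cases}
\end{equation}
where $B_1$ is the unit ball of $\R^N$, $\lambda>0$ and $p>\frac{N+2}{N-2}$. Unless we call it singular, a solution is meant to be classical.

Our purpose is to decide whether the Joseph-Lundgren exponent
$$\pJL=1+\frac{4}{N-4-2\sqrt{N-1}},\qquad N\geq 11,$$
is the threshold for uniqueness in \eqref{PB}. Let us first describe what is known.

For $p=\frac{N+2}{N-2}$ the solvability of \eqref{PB} was determined by Brezis and Nirenberg \cite{BN}; see \cite{LVWW} for later developments. Up to this exponent there is at most one solution (see \cite{KL}, \cite{Sr}).

For larger $p$ the solutions are still radial by \cite{GNN}, and they form a curve which bifurcates from zero at the first Dirichlet eigenvalue $\lambda_1(B_1)$. Merle and Peletier \cite{MP} proved that the other end of this curve is a singular solution, which exists for exactly one value $\lambda_*$ of the parameter. The way in which the curve approaches it leads to two cases.

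If $N\leq10$ or $p<\pJL$, the curve turns infinitely many times around $\lambda_*$, so that there is no uniqueness. We refer to Budd and Norbury \cite{BuN}, Dolbeault and Flores \cite{DF}, Guo and Wei \cite{GW} and Miyamoto \cite{Mi}.

If $p\geq\pJL$, the model is the equation $-\Delta U=\lambda(1+U)^p$, whose solution curve has no turning point at all \cite{JL}. For \eqref{PB}, Guo and Wei \cite{GW} showed that all solutions, regular or singular, have finite Morse index. They obtained Morse index one and uniqueness for $N\geq12$ and $p$ above a second exponent, larger than $\pJL$. To our knowledge it has remained open whether this holds for all $p\geq\pJL$, as the analogy with \cite{JL} suggests. A parallel question for the Gross-Pitaevskii equation is discussed in \cite{PS}.

We approach the question with the scheme used by Iacopetti and Pacella \cite{IP}, after Atkinson, Brezis and Peletier \cite{ABP}, for nodal solutions of the critical problem. There an Emden-Fowler transformation collects all radial solutions in one family, indexed by the initial height $\gamma$, and $\lambda$ becomes a function of $\gamma$. As $\gamma\to+\infty$ the core of the solution concentrates and forces the initial value of the part which survives. This part is then a distinguished orbit, which can be studied by itself. In our case the surviving part is the singular solution, and the distinguished orbit issues from an equilibrium of a three-dimensional system.

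We prove the following results.
\begin{itemize}
\item[\textbf{(i)}:] If $N\geq11$ and $p\geq\max\{3,\pJL\}$, then \eqref{PB} has exactly one solution for $\lambda\in(\lambda_*,\lambda_1(B_1))$ and none otherwise. This covers every $p\geq\pJL$ for $N=11,12$, and the cubic equation for every $N\geq13$.
\item[\textbf{(ii)}:] Given $\varepsilon>0$, the same holds if $N$ is large and $p\geq1+\frac{9/2+\varepsilon}{N}$.
\item[\textbf{(iii)}:] Given $\varepsilon>0$, if $N$ is large and $\pJL\leq p\leq1+\frac{9/2-\varepsilon}{N}$, then \eqref{PB} has at least three solutions for some $\lambda$, and at least two for $\lambda=\lambda_*$. If $p=\pJL$, the Morse index of the singular solution and the number of solutions for $\lambda=\lambda_*$ are at least $c\sqrt N$, with $c>0$ independent of $N$.
\end{itemize}
Since $N(\pJL-1)\to4$, the range in (iii) is not empty for $\varepsilon<1/2$. Hence the question has a negative answer, and (ii)--(iii) locate the true threshold to first order.

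The additional solutions come from oscillations near an interior sphere, and not near the origin as for $p<\pJL$. For large $N$ our system is slow-fast. In the language of \cite{SW} it has a folded singularity, which changes from a focus to a node when $N(p-1)$ decreases through $9/2$, and orbits are known to twist around each other near a folded node. This picture guided us, but the proofs use no result of that theory.

We do not estimate how large $N$ must be in (ii) and (iii). In particular, for a given moderate dimension $N\geq13$ the range $\pJL\leq p<3$ is not decided here. We expect uniqueness in this whole range for the first few such dimensions.

Section 2 contains the change of variables and two criteria, one for uniqueness and one for multiplicity. Statements (i), (ii) and (iii) are proved in Sections 3, 4 and 5 respectively.

\section{Some preliminary results}

From now on $N\geq11$ and $p\geq\pJL$. We set
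$$n:=N-2,\qquad \alpha:=\frac2{p-1},\qquad \Lambda:=\frac n2-\alpha,\qquad P_*:=2(n-\alpha)=4\Lambda+2\alpha .$$
The assumption $p\geq\pJL$ is equivalent to $\Lambda>0$ and
\begin{equation}\label{JL}
P_*\leq\Lambda^2 .
\end{equation}
In particular $\Lambda>4$.

For $\gamma>0$ let $u_\gamma$ be the solution of
\begin{equation}\label{ODE}
u''+\frac{N-1}{r}u'+u+|u|^{p-1}u=0
\end{equation}
with $u(0)=\gamma$, $u'(0)=0$. By Sturm's comparison theorem it has a first zero $R(\gamma)$, and $u_\gamma'<0$ on $(0,R(\gamma)]$. Put $\lambda(\gamma):=R(\gamma)^2$; then $\lambda(\gamma)\to\lambda_1(B_1)$ as $\gamma\to0$. By \cite{GNN}, the solutions of \eqref{PB} are exactly the functions $\lambda^{1/(p-1)}u_\gamma(\sqrt\lambda\,|x|)$ with $\lambda(\gamma)=\lambda$. In these variables the result of Merle and Peletier reads as follows.

\begin{lem}\label{lemMP}
There are $R_*>0$ and a positive solution $u_*$ of \eqref{ODE} on $(0,R_*)$ such that $u_*(R_*)=0$ and $r^2u_*^{p-1}\to\alpha(n-\alpha)$ as $r\to0$. As $\gamma\to+\infty$ we have $\lambda(\gamma)\to\lambda_*:=R_*^2$, and $u_\gamma\to u_*$ locally uniformly in $(0,R_*)$.
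\end{lem}
\begin{proof}
See \cite{MP}.
\end{proof}

Let $u$ be $u_\gamma$ or $u_*$, and let $R$ be its first zero. The Morse index of $u$, always in the radial class, is the supremum of the dimensions of the subspaces of $C_c^\infty(0,R)$ on which
$$I(\Phi):=\int_0^R\left(\Phi'^2-(1+pu^{p-1})\Phi^2\right)r^{N-1}\,dr$$
is negative definite. For $u_\gamma$ it equals the number of zeros of $v:=\partial_\gamma u_\gamma$ in $(0,R)$.

We use the Emden-Fowler variables
$$t:=\log r,\qquad m:=-\frac{ru'}{u}>0,\qquad M:=\frac{m_t}{m},\qquad P:=(p-1)r^2u^{p-1},$$
for $t<\log R$. Equation \eqref{ODE} becomes
\begin{equation}\label{Ric}
m_t=m^2-nm+\frac\alpha2P+e^{2t}.
\end{equation}
Differentiating \eqref{Ric} and eliminating $e^{2t}$ we reach the autonomous system
\begin{equation}\label{SYS}
\begin{cases}
m_t=mM,\\
M_t=2(n-m)-P-(n-2m-2+M)M,\\
P_t=2\left(1-\frac m\alpha\right)P.
\end{cases}
\end{equation}
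We have $m\to+\infty$ as $t\to\log R$. For $u=u_\gamma$, Taylor's formula gives $(m,M,P)\to(0,2,0)$ as $t\to-\infty$. For $u=u_*$ the limit is the equilibrium $(\alpha,0,P_*)$. Indeed $r^{N-1}u_*'$ has a limit at the origin, which is zero because $\alpha<n$. Integrating \eqref{ODE} we get $m\to\alpha$, and then \eqref{Ric} gives $m_t\to0$.

The next bound is classical for the pure power (see \cite{JL}, \cite{Wa}). In its proof and in Section 3 we write
$$y:=1-\frac m\alpha,\qquad d:=1-\frac P{P_*},\qquad\hbox{so that}\qquad d_t=-2y(1-d).$$

\begin{lem}\label{lemP}
We have $P<P_*$ for $u=u_\gamma$, and $P\leq P_*$ for $u=u_*$.
\end{lem}
\begin{proof}
Let $u=u_\gamma$. By \eqref{Ric}, $y_t<-2\Lambda y+P_*d/2$. Near $t=-\infty$ we have $y<\Lambda d/2$ and $d>0$. As long as $y\leq\Lambda d/2$ we have $d_t\geq-\Lambda d(1-d)$, so $d$ remains positive. At a first time with $y=\Lambda d/2$ we would have $y>0$ and, by \eqref{JL},
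$$\left(y-\frac\Lambda2d\right)_t<y\left(-2\Lambda+\frac{P_*}\Lambda+\Lambda\right)\leq0,$$
which is impossible. Thus $d>0$ for all $t$. The assertion on $u_*$ follows from Lemma \ref{lemMP}.
\end{proof}

We say that \emph{the branch is monotone} if, for every $\gamma>0$, we have $\lambda'(\gamma)<0$ and $u_\gamma$ has Morse index one. By Lemma \ref{lemMP}, problem \eqref{PB} then has exactly one solution for $\lambda\in(\lambda_*,\lambda_1(B_1))$ and no solution for the other values of $\lambda$.

The following criterion rests on an auxiliary function in the spirit of those of Kwong and Li \cite{KL}.

\begin{prop}\label{propU}
Assume that, for every $\gamma>0$, the solution $u_\gamma$ satisfies
\begin{equation}\label{C}
P\leq\frac14\big(N-(p+1)m\big)^2+\frac{p+1}2\,m_t\qquad\hbox{for all }t<\log R(\gamma).
\end{equation}
Then the branch is monotone.
\end{prop}
\begin{proof}
Let $\eta:=v/u$ and $\psi:=-\eta_t$. From the equations for $u$ and $v$,
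$$\psi_t=(2m-n)\psi+P\eta .$$
Equivalently, $W:=e^{nt}u^2\psi=e^{nt}(vu_t-uv_t)$ satisfies
\begin{equation}\label{W}
W_t=e^{nt}u^2P\eta=(p-1)e^{Nt}u^pv .
\end{equation}
As $t\to-\infty$ we have $W\to0$ and $\eta\to1/\gamma$, hence $\psi=(1+o(1))P\eta/N$.

Put $k:=\frac12(N-(p+1)m)$ and $T:=P\eta-k\psi$. Then $\psi$ and $T$ are positive near $t=-\infty$. Since $P_t=(2k+2m-n)P$, we find
$$T_t=(k+2m-n)\,T+(k^2-k_t-P)\,\psi ,$$
and \eqref{C} says that $k^2-k_t-P\geq0$. So $T$ stays positive as long as $\psi\geq0$. At a first zero of $\psi$ we would have $\psi_t=P\eta=T>0$, which is impossible. Therefore $\psi>0$ and $T>0$ for all $t<\bar t:=\log R$.

By \eqref{W}, $T>0$ means $W_t>kW$, that is, $We^{-Nt/2}u^{-(p+1)/2}$ is increasing. Hence $W\geq c(\bar t-t)^{(p+1)/2}$ near $\bar t$, for some $c>0$. If $W(\bar t)$ were zero, \eqref{W} would give $W=O((\bar t-t)^{p+1})$, a contradiction. Thus $W(\bar t)=R^{n+1}v(R)u'(R)>0$. It follows that $v(R)<0$ and $R'(\gamma)=-v(R)/u'(R)<0$. Finally $\eta$ is strictly decreasing, so $v$ has exactly one zero in $(0,R)$.
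\end{proof}

For multiplicity we count intersections, a standard device in this subject (see for instance \cite{Mi}).

\begin{prop}\label{propM}
Assume that $u_*$ has Morse index at least $l\geq2$. Then:
\begin{itemize}
\item[(a)] for $\lambda=\lambda_*$ problem \eqref{PB} has at least $l-1$ solutions;
\item[(b)] for all large $\gamma_0$, $u_{\gamma_0}$ has Morse index at least $l$, and \eqref{PB} has at least $l$ solutions for $\lambda=\lambda(\gamma_0)$.
\end{itemize}
\end{prop}
\begin{proof}
Fix a space $E\subset C_c^\infty(0,R_*)$ of dimension $l$ on which the form $I$ of $u_*$ is negative definite. By Lemma \ref{lemMP}, the form of $u_{\gamma_0}$ is also negative definite on $E$ for large $\gamma_0$. Let $\bar u$ be either such a $u_{\gamma_0}$, or $u_*$ (in which case $\gamma_0:=+\infty$), and let $\bar R$ be its first zero. It suffices to find $l-1$ values $\gamma\in(0,\gamma_0)$ with $R(\gamma)=\bar R$. We may assume that there are only finitely many.

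Continue $u_\gamma$ beyond $R(\gamma)$ as a radial harmonic function, which is negative. Then $w:=\bar u-u_\gamma$ solves $\Delta w+a_\gamma w=0$ on $(0,\bar R]$, where $a_\gamma$ is a difference quotient of $s\mapsto s_++s_+^p$. Moreover $w>0$ near the origin, locally uniformly in $\gamma$, and its zeros are simple. Let $Z(\gamma)$ be the number of its zeros in $(0,\bar R)$. Since $w(\bar R)=0$ exactly when $R(\gamma)=\bar R$, the function $Z$ is locally constant away from these values of $\gamma$, and it changes by at most one across each of them.

As $\gamma\to0$ we have $u_\gamma\to0$ in $C^1[0,\bar R]$, and $\bar u'(\bar R)<0$. Hence $Z(\gamma)\leq1$ for small $\gamma$. As $\gamma\to\gamma_0$ we have $a_\gamma\to1+p\bar u^{p-1}$ locally uniformly in $(0,\bar R)$. So the form of $-\Delta-a_\gamma$ is eventually negative definite on $E$, and Sturm's theorems give $Z(\gamma)\geq l$. The assertion follows.
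\end{proof}

\section{Uniqueness in the case $p\geq3$}

In this section we verify \eqref{C} by constructing an invariant region for \eqref{SYS}.

\begin{teo}\label{teo3}
Let $N\geq11$ and $p\geq\max\{3,\pJL\}$. Then the branch is monotone.
\end{teo}
\begin{proof}
Here $\alpha\leq1$. Let $u=u_\gamma$ and let $t_\alpha$ be the first time at which $m=\alpha$. The second equation in \eqref{SYS} can be written as
\begin{equation}\label{Myd}
M_t=P_*d+2\alpha y-(2\Lambda+2\alpha y-2+M)M .
\end{equation}
We divide the proof into four steps.

\smallskip\noindent\textbf{Step 1:} on $(-\infty,t_\alpha]$ we have $M>0$ and $G_1:=M-(\Lambda-2)y-\Lambda d<0$.

On this interval $0\leq y<1$ and $0<d<1$. By \eqref{Myd}, $M_t>0$ whenever $M=0$, so $M>0$. Next, $G_1\to4-2\Lambda<0$ as $t\to-\infty$. Using $y_t=-(1-y)M$ we compute
$$(G_1)_t=P_*d+2\alpha y+2\Lambda y(1-d)-M\big[\Lambda+(\Lambda-2+2\alpha)y+M\big].$$
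Where $G_1=0$ we have $\Lambda M=\Lambda(\Lambda-2)y+\Lambda^2d$, and \eqref{JL} yields
$$(G_1)_t\leq(P_*-\Lambda^2)(d+y)-M^2<0.$$
So $G_1$ never reaches zero.

\smallskip
Since $M(t_\alpha)>0$, there is a maximal interval $J=(t_\alpha,t')$ on which $m>\alpha$.

\smallskip\noindent\textbf{Step 2:} on $J$ we have $mP<\alpha P_*$.

Put
$$\zeta:=\frac m\alpha-1,\qquad\Pi:=\frac{mP}{\alpha P_*},\qquad B:=M-2\zeta,\qquad G_2:=B-\Lambda(1-\Pi).$$
Then $\Pi_t=\Pi B$. At $t_\alpha$ we have $\Pi<1$ and $G_2=G_1<0$. As long as $G_2\leq0$ we have $\Pi_t\leq\Lambda\Pi(1-\Pi)$, so $\Pi<1$. Inserting $y=-\zeta$, $d=(\zeta+1-\Pi)/(1+\zeta)$ and $M=B+2\zeta$ in \eqref{Myd}, we get
$$(G_2)_t=-\zeta^2\left(\frac{P_*}{1+\zeta}+8-4\alpha\right)+\frac{P_*(1-\Pi)}{1+\zeta}-B\big[2\Lambda+(6-2\alpha)\zeta+B-\Lambda\Pi\big].$$
At a first zero of $G_2$ we would have $B=\Lambda(1-\Pi)>0$, and hence
$$(G_2)_t\leq B\left(\frac{P_*}\Lambda-\Lambda-2B\right)<0 .$$
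This is impossible. Thus $G_2<0$ and $\Pi<1$ on $J$.

\smallskip\noindent\textbf{Step 3:} on $J$ we have $m_t>2(m-\alpha)$, and $t'=\log R$.

The inequality holds at $t_\alpha$. By \eqref{SYS} and Step 2,
$$\big(m_t-2(m-\alpha)\big)_t=(2m-n)m_t+2m(n-m)-mP>(2m-n)m_t+2(m-\alpha)(n-m-\alpha).$$
Where $m_t=2(m-\alpha)$ the right-hand side equals $2(m-\alpha)^2$, so the inequality persists. In particular $m$ is increasing on $J$ and cannot return to $\alpha$.

\smallskip\noindent\textbf{Step 4:} inequality \eqref{C} holds.

Let $V:=(p+1)(m-\alpha)$, so that $N-(p+1)m=2\Lambda-V$. For $t\leq t_\alpha$ we have $V\leq0$ and $m_t>0$, and \eqref{C} follows from $P<\Lambda^2$. For $t>t_\alpha$ we have $V=(2+2\alpha)\zeta\leq4\zeta$. By Steps 2 and 3,
$$P<\frac{4\Lambda^2}{4+V},\qquad\frac{p+1}2\,m_t>V .$$
Now \eqref{C} follows from the identity
$$(4+V)\left[\Big(\Lambda-\frac V2\Big)^2+V\right]-4\Lambda^2=V\Big(\Lambda-2-\frac V2\Big)^2 .$$
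Proposition \ref{propU} concludes the proof.
\end{proof}

\begin{rem}
For $N=11$ and $N=12$ we have $\pJL>3$. Hence in these two dimensions $\pJL$ is the exact threshold for uniqueness.
\end{rem}

\section{Asymptotic analysis of the regular solutions in high dimensions}

To let $N$ tend to infinity we set
$$h:=\frac1n,\qquad\theta:=\frac{2\alpha}n\in(0,1),\qquad\beta:=\frac1\theta-1=\frac{n(p-1)}4-1,$$
$$\xi:=\frac{2m}n,\qquad Y:=1-\xi,\qquad z:=\frac Pn .$$
By Lemma \ref{lemP}, $0<z\leq2-\theta$. System \eqref{SYS} takes the form
\begin{equation}\label{SF}
\begin{cases}
\xi_t=\xi M,\\
z_t=2\left(1-\frac\xi\theta\right)z,\\
hM_t=1-z+Y(1-M)+hM(2-M).
\end{cases}
\end{equation}
We define $f$, and for $Y>0$ also $\rho$, by
$$f:=2\left(\frac1\theta-\frac1\xi\right)z,\qquad z=1+Y(1-\rho).$$
From \eqref{SF} we obtain
\begin{equation}\label{rho}
hM_t=Y(\rho-M)+hM(2-M),\qquad Y\rho_t=\xi\big[f-M(1-\rho)\big].
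\end{equation}
As $t\to-\infty$, both $M$ and $\rho$ tend to $2$ if $u=u_\gamma$, and to $0$ if $u=u_*$.

For $\delta\in(0,\frac12]$ we denote by $t_\delta$ the first time at which $Y=\delta$; if $u=u_*$ we require $\delta<1-\theta$. In the next three lemmas $u$ is $u_\gamma$ or $u_*$, and no constant depends on $\gamma$.

\begin{lem}\label{lemslow}
If $h$ is small, depending only on $\delta$, then $|M|\leq2/\delta$ on $(-\infty,t_\delta]$. If moreover $\theta\geq\frac1{112}$, then on this interval
\begin{equation}\label{slow}
M=\rho+O(h),\qquad Y\rho_t=\xi\big[f-\rho(1-\rho)\big]+O(h),
\end{equation}
with constants depending only on $\delta$.
\end{lem}
\begin{proof}
We have $Y\geq\delta$ and $-1\leq Y\rho=2-\xi-z<2$. By \eqref{rho}, $M_t<0$ where $M=2/\delta$, and for small $h$ we have $M_t>0$ where $M=-2/\delta$. This proves the first assertion.

If $\theta\geq\frac1{112}$, then $\xi f$ is bounded, hence so is $\rho_t$. Therefore $g:=M-\rho$ satisfies $g_t=-Yg/h+O(1)$. As $g\to0$ at $-\infty$, we get $g=O(h)$, and \eqref{slow} follows.
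\end{proof}

In the next statement $f$ is regarded as a function of $Y$ and $\rho$.

\begin{lem}\label{lemclimb}
Let $\theta\geq\frac1{112}$, $b\in[-1,2]$, $\kappa>0$ and $\delta_1\in(0,\frac14]$, with $\delta_1<1-\theta$ if $u=u_*$. Assume that
$$f-\rho(1-\rho)\geq2\kappa\qquad\hbox{whenever}\quad0<Y\leq\delta_1,\ \ -1\leq\rho\leq b .$$
If $\delta\leq\delta_1e^{-10/\kappa}$ and $h$ is small, depending only on $\delta$ and $\kappa$, then $\rho(t_\delta)\geq b$.
\end{lem}
\begin{proof}
Let $t_1$ be the last time before $t_\delta$ at which $Y=\delta_1$. Then $M(t_1)\geq0$, so $\rho(t_1)>-1$ by \eqref{slow}. On $[t_1,t_\delta]$, again by \eqref{slow}, we have $Y\rho_t\geq\kappa$ whenever $\rho\in[-1,b]$. Hence $\rho$ cannot cross $-1$ or $b$ downwards.

If $\rho(t_\delta)<b$, then $\rho\in[-1,b)$ and $M\leq3$ on the whole interval, and
$$(-\log Y)_t=\frac{\xi M}Y\leq\frac3\kappa\,\rho_t .$$
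Integrating, we get $\log(\delta_1/\delta)\leq9/\kappa$, a contradiction.
\end{proof}

\begin{lem}\label{lemfast}
Let $\delta\in(0,\frac12]$. Assume that at some time $t_0$
$$\theta\leq\xi\leq1-\delta,\qquad z\leq1-\delta,\qquad M\geq0 .$$
If $h$ is small, depending only on $\delta$, then for $t\geq t_0$ we have:
\begin{itemize}
\item[(a)] $M\geq0$ and $z\leq z(t_0)$;
\item[(b)] $M\geq1$ whenever $\xi\geq2\xi(t_0)$;
\item[(c)] $M\geq5$ whenever $Y\leq\delta/20$.
\end{itemize}
\end{lem}
\begin{proof}
As long as $M\geq0$ we have $\xi\geq\theta$, so $z$ does not increase. If $0\leq M\leq1$ and $Y\geq0$, then $hM_t\geq\delta$ by \eqref{SF}. Hence $M$ is at least $1$ at some time not later than $t_0+h/\delta$, and until then
$$\xi\leq e^{h/\delta}\xi(t_0)<\min\{2\xi(t_0),\,1-\delta/2\}.$$
Where $M=1$ we have $hM_t=1-z+h>0$, so $M\geq1$ from then on. This proves (a) and (b).

If $Y\leq\delta/10$ and $1\leq M\leq5$, then $hM_t\geq\delta-\frac4{10}\delta-15h\geq\delta/2$. Thus, once $Y=\delta/10$, within a time $8h/\delta$ we have $M\geq5$, and this inequality persists. For small $h$ this happens before $Y$ reaches $\delta/20$.
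\end{proof}

We can now prove statement (ii) of the Introduction.

\begin{teo}\label{teoU}
For every $\varepsilon>0$ there is $N_\varepsilon$ such that the branch is monotone whenever $N\geq N_\varepsilon$ and $p\geq1+\frac{9/2+\varepsilon}N$.
\end{teo}
\begin{proof}
For large $N$ we have $p\geq\pJL$ and $2\beta\geq\frac14+3\kappa$, for some $\kappa=\kappa(\varepsilon)>0$. In particular $\theta<\frac89$. Put $\xi_c:=\frac{\theta N}{\theta n+2}<1$, so that $(p+1)m=N\xi/\xi_c$. Since $n<N$, inequality \eqref{C} is implied by
\begin{equation}\label{C2}
z\leq\frac N4\left(1-\frac\xi{\xi_c}\right)^2+\frac{\xi}{2\xi_c}\,M .
\end{equation}
We verify \eqref{C2} for every $u_\gamma$, distinguishing two cases.

\smallskip
Assume first that $\theta\leq\frac1{112}$. For $N\geq224$ we have $\xi_c\geq56\theta$. Let $t_0$ be the first time at which $\xi=14\theta$. By Lemma \ref{lemslow} with $\delta=\frac12$, we have $|M|\leq4$ up to $t_0$. So the last passage of $\xi$ from $7\theta$ to $14\theta$ before $t_0$ lasts at least $\frac14\log2$, and during it $z_t\leq-12z$. Hence $z(t_0)\leq\frac14$. Since also $M(t_0)\geq0$, Lemma \ref{lemfast} applies with $\delta=\frac12$.

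Where $\xi\leq\xi_c/2$ we have $M\geq-4$, and the right-hand side of \eqref{C2} is at least $N/16-1\geq2$. Where $\xi\geq\xi_c/2\geq2\xi(t_0)$ we have $M\geq1$ and $z\leq\frac14$. In both cases \eqref{C2} holds.

\smallskip
Assume now that $\theta\geq\frac1{112}$, so that $1-\xi_c=O(h)$. We have $f=2(\beta-Y/\xi)z$, and $z\geq1-Y$ when $\rho\leq2$. Hence there is $\delta_1=\delta_1(\varepsilon)\leq\frac19$ such that $f\geq\frac14+2\kappa$ for $0<Y\leq\delta_1$ and $-1\leq\rho\leq2$. As $\rho(1-\rho)\leq\frac14$, Lemma \ref{lemclimb} applies with $b=2$ and $\delta:=\delta_1e^{-10/\kappa}$. It gives $\rho(t_\delta)\geq2$, that is $z(t_\delta)\leq1-\delta$. So Lemma \ref{lemfast} applies with $t_0=t_\delta$.

Together with Lemma \ref{lemslow}, this shows that $M\geq-2/\delta$ for all $t$. Where $Y\geq\delta/20$, the right-hand side of \eqref{C2} therefore tends to $+\infty$ with $N$, uniformly. Where $Y\leq\delta/20$ we have $M\geq5$ and $\xi/\xi_c\geq\frac45$, so it is at least $2$. Since $z<2$, \eqref{C2} holds again.

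The theorem now follows from Proposition \ref{propU}.
\end{proof}

\section{Asymptotic analysis of the singular solution in high dimensions}

In this section $u=u_*$. For $a\in[4,\frac92)$ we define
$$\mu=\mu(a):=\frac{1-\sqrt{9-2a}}2\in\Big[0,\frac12\Big),$$
which is the smaller root of $\mu(1-\mu)=2(\frac a4-1)$.

\begin{teo}\label{teoM}
Consider a sequence of pairs $(N,p)$ such that $N\to+\infty$, $p\geq\pJL$ and $N(p-1)\to a\in[4,\frac92)$.
\begin{itemize}
\item[(i):] If $a>4$ and $l$ is an integer with $l-1<1/\mu(a)$, then eventually the Morse index of $u_*$ is at least $l$. In particular it is at least $3$.
\item[(ii):] If $a=4$, then $\beta\to0$ and eventually the Morse index of $u_*$ is at least $c/\beta$, where $c>0$ is an absolute constant.
\end{itemize}
\end{teo}

The proof uses two identities. First, for $\Phi(r)=r^{-n/2}\varphi(\log r)$, equation \eqref{Ric} gives
\begin{equation}\label{form}
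I(\Phi)=\int\left[\varphi_t^2-n\left(z+\frac{\xi M}2-\frac{nY^2}4\right)\varphi^2\right]dt .
\end{equation}
So negative directions arise if the orbit crosses the region $|Y|\lesssim\sqrt h$ slowly, that is, with $M$ small.

Second, differentiating the last equation in \eqref{SF}, we see that $M$ behaves like a damped oscillator:
$$hM_{tt}+(Y-2h+2hM)M_t=\xi\big[f-M(1-M)\big].$$
We introduce
$$E:=\frac{hM_t^2}{2\xi}+\int_\mu^M\big[s(1-s)-\mu(1-\mu)\big]\,ds,\qquad H:=E-\big[f-\mu(1-\mu)\big](M-\mu).$$
Then
\begin{equation}\label{H}
H_t=-\Big(Y-2h+\frac52hM\Big)\frac{M_t^2}\xi-f_t\,(M-\mu),\qquad
f_t=\frac{2z}\xi\left[M-2\Big(\frac\xi\theta-1\Big)^2\right].
\end{equation}

\begin{proof}[Proof of Theorem \ref{teoM}]
We begin with (i). Here $\mu>0$, $\theta\to4/a\in(\frac89,1)$ and $2\beta\to\mu(1-\mu)$. Put $r_0:=\frac12\min\{\mu,\frac12-\mu\}$. Constants may depend on $a$, and all assertions are meant for $N$ large.

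\smallskip\noindent\textbf{Step 1:} for every $\sigma\in(0,r_0/4)$ there is $\delta\leq\sigma^2$, independent of $N$, such that at $t_\delta$
\begin{equation}\label{entry}
|M-\mu|\leq2\sigma,\qquad|z-1|\leq\delta,\qquad hM_t^2\to0 .
\end{equation}

Let $b:=\mu-\sigma$. For $\rho\leq b$ we have $\rho(1-\rho)\leq b(1-b)<\mu(1-\mu)$, while $f\to2\beta$ as $Y\to0$ with $\rho$ bounded. So Lemma \ref{lemclimb} applies with suitable $\kappa$ and $\delta_1$. It provides $\delta\leq\sigma^2$ such that $\rho(t_\delta)\geq\mu-\sigma$.

Next we show that $\rho<\mu+\sigma$ on $(-\infty,t_\delta]$. This is true near $-\infty$. Suppose that $\rho=\mu+\sigma$ at some time, so that $1\leq z\leq2-\xi$. If $\xi\leq\theta/2$, then $\xi f\leq-1$. If $\theta/2\leq\xi\leq\theta$, then $f\leq0$. If $\xi\geq\theta$, then
$$f\leq2\Big(\frac1\theta-\frac1\xi\Big)(2-\xi)\leq2\beta,$$
because the middle term has derivative at least $2(1-\beta)>0$ on $[\theta,1]$. In each case $\xi[f-\rho(1-\rho)]$ is less than a negative constant independent of $N$. By \eqref{slow} we get $\rho_t<0$, so $\rho$ cannot reach $\mu+\sigma$.

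Thus $|\rho(t_\delta)-\mu|\leq\sigma$. Finally, \eqref{slow} and \eqref{rho} give $M=\rho+O(h)$ and $M_t=O(1)$ at $t_\delta$. This proves \eqref{entry}.

\smallskip\noindent\textbf{Step 2:} for every $K>0$ there is a time interval on which $Y$ decreases from $K\sqrt h$ to $-K\sqrt h$, and on which $M\to\mu$ and $z\to1$ uniformly.

Take $\sigma$ and $\delta$ as in Step 1. Let $J$ be the maximal interval starting at $t_\delta$ on which $|M-\mu|\leq r_0$ and $Y\geq-K\sqrt h$. On $J$ we have $Y_t\leq-\mu/4$, so the length of $J$ is at most $C\delta$. Consequently, on $J$,
$$|z-1|\leq C\delta,\qquad|f-\mu(1-\mu)|\leq C\delta,\qquad|f_t|\leq C,\qquad|H-E|\leq C\delta .$$
Moreover the integral in $E$ is comparable to $(M-\mu)^2$. By \eqref{H},
$$H_t\leq\frac{2(2h-Y)_+}h\,E+C,\qquad\hbox{and}\qquad\int_J\frac{(2h-Y)_+}h\,dt\leq\frac2\mu\,\frac{(2h+K\sqrt h)^2}h\leq C_K .$$
Gronwall's lemma and \eqref{entry} give $E\leq C_K(\sigma^2+\delta)$ on $J$. Hence $|M-\mu|\leq C_K\sigma$, with $C_K$ independent of $\sigma$. For small $\sigma$ this is less than $r_0$, so $J$ ends only when $Y=-K\sqrt h$. Since $\sigma$ is arbitrarily small, Step 2 follows.

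\smallskip\noindent\textbf{Step 3:} conclusion of (i).

The operator $-\frac{d^2}{d\tau^2}+\frac{\tau^2}4$ on $\R$ has eigenvalues $j+\frac12$, $j=0,1,\dots$ Since $l-1<1/\mu$, the form
\begin{equation}\label{osc}
\int\left[\varphi_\tau^2+\Big(\frac{\tau^2}4-\frac12-\frac1\mu\Big)\varphi^2\right]d\tau
\end{equation}
is negative definite on an $l$-dimensional subspace of $C_c^\infty(-L,L)$, for some $L$. Apply Step 2 with $K=L+1$. Let $t_c$ be the time of that interval at which $Y=0$, and put $\tau:=\sqrt{n\mu}\,(t-t_c)$. Uniformly for $|\tau|\leq L$ we have $\xi M\to\mu$, $z\to1$ and $nY^2\to\mu\tau^2$. So the form \eqref{form}, divided by $\sqrt{n\mu}$, converges to \eqref{osc} on this subspace. This proves (i); the value $l=3$ is admissible because $\mu<\frac12$.

\medskip
We turn to (ii). Now $\mu=0$, $\beta\to0$, and all constants are absolute. Condition \eqref{JL} reads $(1-\theta)^2\geq4h(2-\theta)$, so
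\begin{equation}\label{gap}
2\sqrt h\leq1-\theta\leq\beta .
\end{equation}
Let $t''$ be the first time at which $Y=3h$.

\smallskip\noindent\textbf{Step 4:} on $(-\infty,t'']$ we have $|M|\leq C\beta$ and $|z-1|\leq C\beta$.

Consider the maximal interval $(-\infty,t']$, with $t'\leq t''$, on which $|M|\leq\frac1{20}$ and $hM_t^2\leq\frac1{400}$. It is not empty, since $M$ and $M_t$ tend to zero at $-\infty$. Put $\omega:=2-\xi-z$ and $Q:=4e^{2t}/n^2$. The last equation in \eqref{SF} and equation \eqref{Ric} can be written as
$$\omega=hM_t+YM-hM(2-M),\qquad Q=(\xi-\theta)(2-\xi)+\theta\omega+2h\xi M .$$
Since $Y\geq3h$, on our interval they give
\begin{equation}\label{Q}
|\omega|\leq h|M_t|+2Y|M|,\qquad\big|Q-(\xi-\theta)(2-\xi)\big|\leq h|M_t|+3Y|M| .
\end{equation}
As $Q>0$, we deduce $\theta-\xi\leq(\sqrt h+3Y)/20$. Combined with \eqref{gap}, this gives $Y\leq2\beta$. Therefore $\xi-\theta$, $z-1$, $Q$ and $f$ are all $O(\beta)$.

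By \eqref{H} and Young's inequality,
$$H_t\leq-\frac12hM_t^2-M^2+C(\xi-\theta)^4 .$$
By \eqref{Q},
$$(\xi-\theta)^4\leq C\big(Q^4+h^4M_t^4+Y^4M^4\big)\leq CQ^4+o(1)\big(hM_t^2+M^2\big).$$
Hence $H_t\leq CQ^4$. Since $H\to0$ at $-\infty$ and $Q_t=2Q$, integration gives $H\leq CQ^4\leq C\beta^4$. On the other hand,
$$H\geq\frac12hM_t^2+\frac13M^2-C\beta|M| .$$
We conclude that $hM_t^2+M^2\leq C\beta^2$. For large $N$ this improves the two inequalities which define $t'$, so $t'=t''$.

\smallskip\noindent\textbf{Step 5:} conclusion of (ii).

By \eqref{gap}, $Y>\sqrt h$ near $t=-\infty$. Let $J$ be the interval between the last time before $t''$ at which $Y=\sqrt h$ and $t''$. By Step 4 we have $|Y_t|\leq C\beta$, so the length of $J$ is at least $c\sqrt h/\beta$. On $J$ we have $nY^2\leq1$, and thus
$$z+\frac{\xi M}2-\frac{nY^2}4\geq\frac12 .$$
For $\varphi$ supported in $J$, the form \eqref{form} is therefore at most $\int(\varphi_t^2-\frac n2\varphi^2)\,dt$. The latter is negative definite on a subspace of $C_c^\infty(J)$ of dimension at least $\frac{|J|}\pi\sqrt{n/2}-1$. This is at least $c/\beta$ for a smaller constant $c$, and the proof is finished.
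\end{proof}

We end by translating Theorem \ref{teoM} into statement (iii) of the Introduction.

\begin{cor}\label{corM}
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is $N_\varepsilon$ with the following property. If $N\geq N_\varepsilon$ and $\pJL\leq p\leq1+\frac{9/2-\varepsilon}N$, then \eqref{PB} has at least two solutions for $\lambda=\lambda_*$, and at least three for $\lambda=\lambda(\gamma)$ with $\gamma$ large.
\item[(b)] There is $c>0$ such that, for $p=\pJL$ and $N$ large, the Morse index of $u_*$ and the number of solutions of \eqref{PB} for $\lambda=\lambda_*$ are at least $c\sqrt N$.
\item[(c)] Let $p^\sharp(N)$ be the infimum of the numbers $\bar p\geq\pJL$ such that \eqref{PB} has at most one solution for all $p\geq\bar p$ and all $\lambda>0$. Then $p^\sharp(N)\leq\max\{3,\pJL\}$ for every $N\geq11$, and
$$\lim_{N\to+\infty}N\big(p^\sharp(N)-1\big)=\frac92 .$$
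\end{itemize}
\end{cor}
\begin{proof}
If (a) failed along a sequence with $N\to+\infty$, then up to a subsequence $N(p-1)\to a\in[4,\frac92)$. By Theorem \ref{teoM} the Morse index of $u_*$ would eventually be at least $3$, and Proposition \ref{propM} would give a contradiction.

For $p=\pJL$ equality holds in \eqref{JL}, so $\beta\leq C\sqrt h$. Then (b) follows from (ii) of Theorem \ref{teoM} and Proposition \ref{propM}.

Finally, (c) is a consequence of (a) and of Theorems \ref{teo3} and \ref{teoU}.
\end{proof}

\end{document}
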